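\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\om{\omega}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\M{\mathfrak M}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cU{\mathcal U}
\def\fb{\mathfrak b}
\def\fbb{\mathfrak{bb}}
\def\os{\mathfrak{os}}
\def\u{\mathbf u}
\def\prt{\partial}
\def\bu{\bullet}
\def\eset{\emptyset}
\def\lra{\longrightarrow}
\def\fiber{\times_{\mathrm{fb}}}
\def\lr#1{\langle #1\rangle}
\def\llrr#1{\langle\!\langle #1\rangle\!\rangle}
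\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\SD}{SD}

\begin{document}

\title{A Short Comparison of Solomon-Tukachinsky's and Welschinger's\\
Open Gromov-Witten Invariants of Symplectic Sixfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
X.~Chen proved that the geometric version of Solomon-Tukachinsky's open Gromov-Witten
invariants agrees with Welschinger's invariants in dimension~6, up to an explicit sign.
We give a short proof of this theorem, over any commutative ring.
A bounding chain weights each rigid disk by a product, with one factor for each point
where the boundary of the disk crosses the chain.
This turns the bounding chain equation into a finite polynomial system,
whose only solution is Welschinger's sum over trees.
\end{abstract}

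\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring with unity and $Y$ be a compact Lagrangian submanifold
of a compact symplectic sixfold $(X,\om)$.
We fix a relative OSpin-structure $\os$ on~$Y$, which consists of an orientation and
a relative Spin-structure, and write $\mu$ for the Maslov index.
Our two hypotheses are
\begin{gather}
\label{pos_e}
\mu(\be)\neq0\quad\text{if $\om(\be)>0$ and $\be\in H_2(X,Y;\Z)$ is represented by a disk},\\
\label{inj_e}
H_1(Y;R)\lra H_1(X;R)\quad\text{is injective}.
\end{gather}

The signed number of $J$-holomorphic disks in $(X,Y)$ that meet given constraints
depends on~$J$, because a disk can break in two along a path of almost complex structures.
Welschinger~\cite{Wel} corrects this number by also counting unions of disks.
Their weights are built from the linking numbers of their boundaries,
which exist by~\eqref{inj_e}.
For $k\ge1$ point constraints in~$Y$ and classes $\xi_i\in H^{2*}(X,Y;R)$, he obtains an invariant
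$$\llrr{\xi_1,\ldots,\xi_l}^{\om,\os}_{\be,k}\in R.$$
Solomon and Tukachinsky~\cite{ST}, building on Fukaya's work~\cite{Fuk}, instead insert
a bounding chain at additional boundary marked points.
Chen recast their construction in terms of pseudocycles with coefficients in~$R$ in~\cite{Ch1}
and proved in~\cite{Ch2} that the resulting counts are Welschinger's.
The purpose of the present paper is to give a simpler proof of this comparison.

\subsection{Comparison theorem}

Let $\al=(\be,K,L)$ consist of a degree, a finite subset of~$Y$, and a finite set of
pseudocycles to $X-Y$.
A bounding chain on $(\al,J)$ determines a map $\fbb_\al$ to~$Y$, whose degree
is the disk count $\lr{L}^{\om,\os}_{\be;K}$.
The definitions are recalled in Section~\ref{prelim_sec}.

\begin{thm}[{\cite[Theorem~1.1]{Ch2}}]\label{main_thm}
Assume \eqref{pos_e} and \eqref{inj_e}.
Let $\be\in H_2(X,Y;\Z)$ and $\al=(\be,K,L)$, where the finite set $K\subset Y$ and
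the set $L=\{\Ga_1,\ldots,\Ga_l\}$ of even-dimensional pseudocycles to $X-Y$ are generic.
Let $J$ be a generic $\om$-compatible almost complex structure.
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=*]
\item\label{W1} The pair $(\al,J)$ admits a bounding chain.
\item\label{W2} Every bounding chain on $(\al,J)$ satisfies
$$\llrr{\xi_1,\ldots,\xi_l}^{\om,\os}_{\be,|K|+1}=(-1)^{|K|+1}\lr{L}^{\om,\os}_{\be;K},$$
where $\xi_i\in H^{2*}(X,Y;R)$ is the Poincar\'e dual of~$\Ga_i$.
\end{enumerate}
\end{thm}

We record the degree and constraints of each rigid disk~$u$ by a signed monomial~$w_u$
in a ring where no constraint can be used twice.
The insertions of a bounding chain on~$u$ amount to a choice of a \emph{subset} of
the points where $\prt u$ crosses the chain.
Summing over all subsets multiplies~$w_u$ by a product over these points.
The bounding chain equation then says that the corrected weights~$y_u$ satisfy
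$$y_u=w_u\prod_v\big(1+\lk(\prt u,\prt v)\,y_v\big).$$
This system has exactly one solution, the sum over the trees containing~$u$.
Both \ref{W1} and~\ref{W2} follow, with an explicit formula for a bounding chain.

\subsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{main_thm} known to us is that of~\cite{Ch2}.
Two of its ideas underlie ours as well: inserting a surface produces a linking number,
and deleting the root of a tree matches the recursive structure of a bounding chain.
Our formula for the boundaries of a bounding chain is equivalent to
\cite[Proposition~3.1]{Ch2}.

The simplification lies in how these ideas are carried out.
The argument of~\cite{Ch2} symmetrizes the moduli spaces over the orderings of the insertions.
It proves an open divisor relation for forgetful maps, using sign rules for iterated
fiber products and two diagrams of exact sequences.
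It then constructs a bijection onto equivalence classes of nested multi-disks,
and uses it in an induction over a partially ordered set and again to compute the degree.
Here the symmetrization is unnecessary, since a subset of a circle is already cyclically ordered.
All signs come from one block-triangular Jacobian, and
the combinatorics is the expansion of one product.
We take from \cite{Ch1,Ch2,Wel} only the definitions and the general position facts
on which they rest.
In particular, we use no gluing theorem, nor the fact that $\fbb_\al$ is closed.

The function~$E$ of Section~\ref{BC_subs} is a version without denominators of
the familiar exponential dependence of disk counts on a degree~1 cochain; see~\cite{Fuk}.
Trees of disks weighted by linking numbers also appear in \cite{Iac,AENV}.
Square-zero variables are a standard device for generating trees,
used for example in~\cite{GPS}.
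A different comparison, between Welschinger's invariants and skein-valued curve counts,
is due to Shende and Zhang~\cite{SZ}.

\section{Preliminaries}\label{prelim_sec}

This section contains only definitions and conventions.
They are those of \cite[Sections~2 and~3.1]{Ch2}, in lighter notation.

\subsection{Fiber products and linking numbers}\label{Fp_subs}

Pseudocycles are oriented and have coefficients in~$R$; see \cite[Section~2.1]{Ch1}.
The \emph{sign} of a point of a fiber product includes the product of the relevant coefficients.
As in \cite[Proposition~3.1]{Ch2}, pseudocycles are added as chains:
oppositely oriented copies of a piece cancel, and lower-dimensional pieces are ignored.
We call a two-dimensional bordered pseudocycle to~$Y$ a \emph{surface}.

The zero set of a submersion $F\colon N\lra\R^n$ is oriented so that
$TF^{-1}(0)\oplus\R^n=TN$.
A fiber product $f\fiber g$ is oriented as the zero set of $g-f$,
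in oriented local coordinates on the common target.
Boundaries are oriented with the outward normal last.

If a curve~$c$ meets a surface~$S$ transversely at~$z$, let $\ep(z)$ be the sign of
$TS\oplus Tc\lra TY$ at~$z$, and set $S\cdot c=\sum_z\ep(z)$.
The linking number of disjoint one-cycles $c',c$ that bound over~$R$ is
$$\lk(c',c)=S\cdot c,\qquad\text{where}\quad \prt S=c'.$$
It is independent of~$S$, bilinear, and symmetric.

\subsection{Combinatorial notation}

A \emph{type} is a triple $\ga=(\be',K',L')$ as above, with $\be'=0$ or $\om(\be')>0$.
The elements of $K'\sqcup L'$ are its \emph{constraints}, and
$$\dim\ga=\mu(\be')-2|K'|-\sum_{\Ga\in L'}(\codim\Ga-2).$$
Types with no common constraint are added componentwise, and $\dim$ is additive.
We write $q$ for the type $(0,\{q\},\eset)$ of a point $q\in Y$.
We assume that $\al$ is a nonzero type, as otherwise there is nothing to prove.

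Write $\ga\preceq\al$ if $\al=\ga+\ga'$ for some type~$\ga'$, and let $\cC$ be
the set of types $\ga\preceq\al$ other than $0$ and~$\al$.
A list of types is \emph{compatible} if its sum is defined and is $\preceq\al$.
For $\ga\in\cC\cup\{\al\}$, let $\cD(\ga)$ be the set of tuples
$\eta=(\be_\bu,L_\bu;\de_1,\ldots,\de_k)$, with $k\ge0$ and $\de_i\in\cC$, such that
$$(\be_\bu,\eset,L_\bu)+\de_1+\ldots+\de_k=\ga,\qquad (\be_\bu,k,L_\bu)\neq(0,1,\eset).$$

\subsection{Moduli spaces}\label{Ms_subs}

Let $\M_{k,L'}(\be')$ be the moduli space of stable $J$-holomorphic degree~$\be'$ maps
$(\D^2,S^1)\lra(X,Y)$ with $k$ boundary marked points and interior marked points indexed by~$L'$.
Let $\M^+_{k,L'}(\be')$ be the open subspace where the boundary points
are in counterclockwise order.
The nodal disks adjoined to these spaces in~\cite{Ch2} form boundary strata and
affect neither chains nor degrees, so we omit them.
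These spaces are oriented by~$\os$.
If $\be'\neq0$, then $\M_{0,L'}(\be')$ has even dimension $\mu(\be')+2|L'|$, and
\begin{equation}\label{orient_e}
T\M_{k,L'}(\be')=T\M_{0,L'}(\be')\oplus T_{x_1}S^1\oplus\ldots\oplus T_{x_k}S^1
\end{equation}
as oriented spaces, with $S^1$ oriented counterclockwise.

For maps $c_1,\ldots,c_k$ to~$Y$, we denote by $\M\fiber(c_1,\ldots,c_k;L')$ the fiber product
of the evaluation map at $x_1,\ldots,x_k$ and at the interior points with
$c_1\times\ldots\times c_k\times\prod_{\Ga\in L'}\Ga$.
For $\ga=(\be',K',L')$ with $\be'\neq0$, let
$$\SD(\ga)=\M_{|K'|,L'}(\be')\fiber(K';L').$$
If $\dim\ga=0$, an element $u$ of this space is a \emph{rigid disk}.
It has a sign $\sgn(u)$, a boundary loop~$\prt u$, and $k(u)=|K'|$ boundary marked points.
For a generic point $p\in Y$, define
$$\cU=\bigsqcup_{\ga\preceq\al,\ \dim\ga=0}\SD(\ga),\qquad
\cU_p=\bigsqcup_{\ga\preceq\al,\ \dim\ga=2}\SD(\ga+p).$$
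In both cases we write $\al(u)=\ga$ for a disk~$u$ in the piece indexed by~$\ga$.

Under~\eqref{pos_e}, the genericity of $J,K,L,p$ has the following standard consequences,
on which the definition in~\cite{Wel} is based.
The spaces $\SD$ of negative dimension are empty.
The sets $\cU$ and~$\cU_p$ are finite and consist of simple, transversely cut out disks.
Rigid disks with no common constraint have disjoint boundaries.

Each $\prt u$ bounds in~$X$, and therefore in~$Y$ over~$R$ by~\eqref{inj_e}.
We set $\ell_{uv}=\lk(\prt u,\prt v)$ if $u$ and~$v$ have no common constraint,
and $\ell_{uv}=0$ otherwise.
Note that \emph{every disk in~$\cU$ has a constraint}, since otherwise its Maslov index
would be~0, contrary to~\eqref{pos_e}.

\subsection{Open Gromov-Witten invariants}

Both counts in~\ref{W2} are defined to be~0 unless $\dim\al=2$.
If $\dim\al=2$, a \emph{multi-disk} is a set~$\u$ consisting of one disk from~$\cU_p$ and
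any number of disks from~$\cU$, whose types add up to~$\al$.
Welschinger's invariant, computed with the point constraints $K\cup\{p\}$
and normalized as in \cite[Section~3.1]{Ch2}, is
\begin{equation}\label{Wel_e}
\llrr{\xi_1,\ldots,\xi_l}^{\om,\os}_{\be,|K|+1}
=\sum_{\u}\ \sum_{T}\ \prod_{v\in\u}\sgn(v)\prod_{\text{edges }vv'\text{ of }T}\ell_{vv'},
\end{equation}
where $\u$ runs over the multi-disks and $T$ over the trees with vertex set~$\u$.

\begin{dfn}\label{BC_dfn}
A \emph{bounding chain} on $(\al,J)$ is a collection $(\fb_\de)_{\de\in\cC}$ of
bordered pseudocycles to~$Y$ with the following properties.
\begin{enumerate}[label=(BC\arabic*),leftmargin=*]
\item\label{BC1} If $q\in K$, then $\fb_q$ is the point~$q$.
If $\dim\de=0$, then $\fb_\de$ is a (possibly empty) surface.
All other $\fb_\de$ are empty.
\item\label{BC2} If $\ga\in\cC$ and $\dim\ga=0$, then $\prt\fb_\ga=\fbb_\ga$, where
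\begin{equation}\label{bb_e}
\fbb_\ga=\sum_{\eta\in\cD(\ga)}(-1)^k
\Big(\ev_0\colon\M^+_{k+1,L_\bu}(\be_\bu)\fiber(\fb_{\de_1},\ldots,\fb_{\de_k};L_\bu)\lra Y\Big).
\end{equation}
Here the boundary marked points are $x_0,\ldots,x_k$, and $\ev_0$ is the evaluation at~$x_0$.
\end{enumerate}
If $\dim\al=2$, then $\lr{L}^{\om,\os}_{\be;K}=\deg\fbb_\al$ is the signed number
of preimages of a generic point~$p$ under the map~\eqref{bb_e} with $\ga=\al$.
\end{dfn}

We use the same point~$p$ for both counts, so $Y$ need not be connected.

This definition presupposes that the sums~\eqref{bb_e} are finite and that the fiber
products are transverse; see \cite[Remark~2.6]{Ch1}.
Thus only finitely many $\fb_\de$ are nonempty,\footnote{If one asks only that each
sum~\eqref{bb_e} be finite, the proof still applies.
Proposition~\ref{cross_prp} then holds coefficient by coefficient.
By induction on the number of constraints, it shows that all but finitely many surfaces
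are closed, and closed surfaces contribute nothing to the sum $\fb\cdot\prt u$ below.}
and they are in \emph{general position} in the following sense.
A \emph{crossing} of $u\in\cU\cup\cU_p$ is a point~$z$ of the fiber product of $\prt u$
with a surface~$\fb_\de$ such that $\al(u),\de$ are compatible; we write $\de(z)=\de$.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} Pseudocycles $\fb_\de$ of compatible types are mutually transverse.
\item\label{T2} The crossings of $u$ are transverse, finite in number, interior to the surfaces,
and away from the marked points of~$u$.
Two crossings $z,z'$ with $\al(u),\de(z),\de(z')$ compatible lie at different points of~$S^1$.
\end{enumerate}
These conditions express transversality in~\eqref{bb_e}, including along the strata
where marked points collide, and the genericity of~$p$.

\section{Proof of Theorem~\ref{main_thm}}

\subsection{Bounding chains and Welschinger's invariants}\label{BC_subs}

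Let $\La$ be the commutative $R$-algebra with basis $t^\ga$, $\ga\preceq\al$, and product
$$t^\ga t^\de=\begin{cases}t^{\ga+\de},&\text{if $\ga,\de$ are compatible};\\
0,&\text{otherwise}.\end{cases}$$
We write $a[\ga]$ for the coefficient of $t^\ga$ in $a\in\La$.
For $u\in\cU\cup\cU_p$, define
$$w_u=(-1)^{k(u)}\sgn(u)\,t^{\al(u)}.$$
If $v\in\cU$, then $t^{\al(v)}$ has square zero, because $v$ has a constraint.

If $a$ is a linear combination of monomials of square zero, let
$$E(a)=\prod_\de\big(1+a[\de]\,t^\de\big).$$
Then $E(a+a')=E(a)E(a')$.
If $a$ is divisible by a monomial of square zero, any two of its terms have product zero,
and so $E(a)=1+a$. Therefore,
\begin{equation}\label{E_e}
E(a_1+\ldots+a_m)=(1+a_1)\cdots(1+a_m)
\end{equation}
whenever each $a_i$ is divisible by a monomial of square zero.

Let $(\fb_\de)$ be a collection in general position that satisfies~\ref{BC1}.
A nonempty surface in~$Y$ is not transverse to itself, so \ref{T1} gives
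$(t^\de)^2=0$ whenever $\fb_\de$ is a nonempty surface.
We can thus define
$$h_u=w_u\,E(\fb\cdot\prt u),\qquad\text{where}\quad
\fb\cdot\prt u=\sum_\de(\fb_\de\cdot\prt u)\,t^\de$$
and $\de$ runs over the types in~$\cC$ of dimension~0 that are compatible with~$\al(u)$.
The next proposition, proved in Section~\ref{cross_subs}, contains all of the geometry.

\begin{prp}[Crossing formula]\label{cross_prp}
For every collection $(\fb_\de)$ in general position satisfying~\ref{BC1},
$$\fbb_\ga=\sum_{u\in\cU}h_u[\ga]\,\prt u\quad\text{if }\dim\ga=0,\qquad
\deg\fbb_\al=\sum_{u\in\cU_p}h_u[\al]\quad\text{if }\dim\al=2.$$
\end{prp}

For a tree~$T$ whose vertices are distinct rigid disks, let $w(T)$ be the product of $w_v$
over its vertices and of $\ell_{vv'}$ over its edges.

\begin{lmm}\label{tree_lmm}
The system of equations
\begin{equation}\label{system_e}
y_u=w_u\prod_{v\in\cU}(1+\ell_{uv}y_v),\qquad u\in\cU\cup\cU_p,
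\end{equation}
has a unique solution in~$\La$.
It is $y_u=\sum_Tw(T)$, where $T$ runs over the trees that contain~$u$
and have all other vertices in~$\cU$.
\end{lmm}

\begin{proof}
Substitute the tree sums into the right-hand side and expand.
A term is a choice of a subset $N\subset\cU$ and of a tree $T_v\ni v$ for each $v\in N$.
Since $w_v^2=0$ for all $v\in\cU$, it vanishes unless these trees are disjoint and avoid~$u$.
In that case it equals $w(T)$, where $T$ is obtained by joining $u$ to each $v\in N$.
Each tree containing~$u$ arises exactly once, with $N$ the set of neighbors of~$u$.

The ideal $I$ generated by the $w_v$ with $v\in\cU$ is nilpotent.
If two solutions agree on~$\cU$ modulo~$I^j$, then by~\eqref{system_e} they agree on~$\cU$
modulo~$I^{j+1}$.
Thus they agree on~$\cU$, and hence also on~$\cU_p$.
\end{proof}

\subsection{Main argument}

Let $(\fb_\de)$ be as in Proposition~\ref{cross_prp}.
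Suppose that elements $a_v\in w_v\La$, $v\in\cU$, involve only types of dimension~0 and satisfy
\begin{equation}\label{bdry_e}
\prt\fb_\de=\sum_{v\in\cU}a_v[\de]\,\prt v\qquad\text{for all $\de\in\cC$ with }\dim\de=0.
\end{equation}
If $\de$ is compatible with $\al(u)$, no disk $v$ with $a_v[\de]\neq0$ shares a constraint with~$u$.
The definition of the linking number then gives
$\fb_\de\cdot\prt u=\sum_v\ell_{uv}a_v[\de]$.
If $\de$ is not compatible with $\al(u)$, then $w_ut^\de=0$.
Along with~\eqref{E_e}, this shows that
\begin{equation}\label{hol_e}
h_u=w_u\,E\Big(\sum_{v\in\cU}\ell_{uv}a_v\Big)=w_u\prod_{v\in\cU}(1+\ell_{uv}a_v)
\qquad\text{for all }u\in\cU\cup\cU_p.
\end{equation}

\begin{proof}[Proof of~\ref{W1}]
For each $v\in\cU$, choose a generic surface $S_v$ with $\prt S_v=\prt v$.
With $(y_v)$ as in Lemma~\ref{tree_lmm}, define
\begin{equation}\label{explicit_e}
\fb_\de=\sum_{v\in\cU}y_v[\de]\,S_v\qquad\text{if }\dim\de=0,
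\end{equation}
and define the other $\fb_\de$ by~\ref{BC1}.
If $S_v$ occurs in $\fb_\de$, the constraints of~$v$ belong to~$\de$.
Surfaces of compatible types are thus built from different $S_v$, whose boundaries miss
each other and the boundaries of the compatible rigid disks.
Hence the collection is in general position for a generic choice of the~$S_v$.

It satisfies~\eqref{bdry_e} with $a_v=y_v$.
By \eqref{hol_e} and~\eqref{system_e}, $h_u=y_u$ for all~$u$.
Proposition~\ref{cross_prp} now gives
$\fbb_\ga=\sum_{u\in\cU}y_u[\ga]\,\prt u=\prt\fb_\ga$, which is~\ref{BC2}.
\end{proof}

\begin{proof}[Proof of~\ref{W2}]
Let $\dim\al=2$ and $(\fb_\de)$ be any bounding chain.
By \ref{BC2} and Proposition~\ref{cross_prp}, it satisfies~\eqref{bdry_e} with $a_v=h_v$.
By~\eqref{hol_e}, $(h_u)$ solves~\eqref{system_e}, and so $h_u=y_u$ by Lemma~\ref{tree_lmm}.
Proposition~\ref{cross_prp} then gives
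$$\lr{L}^{\om,\os}_{\be;K}=\sum_{u\in\cU_p}y_u[\al].$$
The trees contributing to the right-hand side are those whose vertex set is a multi-disk.
Each occurs once, since a multi-disk has exactly one disk in~$\cU_p$.
The numbers $k(v)$ of its vertices add up to $|K|+1$.
The sum is therefore $(-1)^{|K|+1}$ times~\eqref{Wel_e}.
\end{proof}

\begin{rmk}
The two arguments describe all bounding chains on $(\al,J)$.
They are the collections in general position obtained by adding closed surfaces
to the surfaces~\eqref{explicit_e}.
\end{rmk}

\subsection{Crossing formula}\label{cross_subs}

\begin{proof}[Proof of Proposition~\ref{cross_prp}]
\emph{Constant disks cancel.}
A term of~\eqref{bb_e} with $\be_\bu=0$ is empty unless $L_\bu=\eset$,
because the pseudocycles in~$L$ miss~$Y$.
If $L_\bu=\eset$, then $k\ge2$, and $\de_1\neq\de_2$ for a nonempty term by~\ref{T1}.
Interchanging $\de_1$ and~$\de_2$ swaps two even-dimensional factors in the domain of
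the defining equations and two three-dimensional factors in their target.
It thus reverses the orientation and preserves~$\ev_0$.
These terms cancel in pairs, and we assume from now on that $\be_\bu\neq0$.

\smallskip
\emph{The points of $\fbb_\ga$.}
Suppose $\dim\ga=0$.
At a point of~$\fbb_\ga$, each $x_i$ with $i\ge1$ is constrained either to a point of~$K$
or to a surface.
Forget $x_0$ and the marked points constrained to surfaces.
Since surfaces have types of dimension~0, what remains is a rigid disk $u\in\cU$.
The forgotten surface constraints form a set~$Z$ of crossings of~$u$ with
\begin{equation}\label{type_e}
\al(u)+\sum_{z\in Z}\de(z)=\ga.
\end{equation}
Conversely, take such a pair $(u,Z)$.
By~\ref{T2}, the boundary marked points of~$u$ and the crossings in~$Z$
lie at distinct points of~$S^1$.
Any other point $x_0\in S^1$ determines exactly one $\eta\in\cD(\ga)$ and one point of
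the corresponding term of~\eqref{bb_e}: list these points counterclockwise, starting from~$x_0$.
Thus $\fbb_\ga$ consists of one copy of~$\prt u$, with finitely many points removed,
for each pair $(u,Z)$.

If $\dim\al=2$, we argue in the same way, but keep $x_0$ as a marked point constrained to~$p$.
This identifies $\fbb_\al^{-1}(p)$ with the set of pairs $(u,Z)$ with $u\in\cU_p$
that satisfy~\eqref{type_e} for $\ga=\al$.

\smallskip
\emph{Signs.}
We claim that in both cases $(u,Z)$ is counted with the sign
\begin{equation}\label{sign_e}
(-1)^{k(u)}\sgn(u)\prod_{z\in Z}\ep(z).
\end{equation}
Since $\dim Y$ is odd and $\dim X$ is even, the factor $(-1)^k$ in~\eqref{bb_e} amounts to
orienting the fiber product as the zero set of the map~$F$ whose components are
``evaluation minus constraint''.
For the same reason, the equations of this form that cut out~$u$ have a Jacobian of sign
$(-1)^{k(u)}\sgn(u)$.

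In the first case, $F$ does not depend on~$x_0$, and $T_{x_0}S^1$ can be moved to the front
of~\eqref{orient_e} without a change of sign.
So $\prt u$ is counted with the sign of the Jacobian of~$F$ in the remaining variables.
In the second case, the local degree of~$\ev_0$ is the sign of the Jacobian of $(\ev_0-p,F)$.

In either Jacobian, group each constrained boundary point with the variables of its constraint.
This regrouping moves only even-dimensional spaces.
Each group is odd-dimensional and has its own three equations,
so reordering the groups together with their equations does not change the sign.
Put the crossings last.
The variables of a crossing occur only in its own equations, so the Jacobian is block-triangular.
Its first diagonal block is the Jacobian of the equations for~$u$.
The block of a crossing~$z$ at $x\in S^1$ is
$$(r,\zeta)\longmapsto r\,(\prt u)'(x)-\mathrm d\fb_{\de(z)}(\zeta).$$
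It has sign $\ep(z)$, because $\zeta$ ranges over a two-dimensional space.
This proves~\eqref{sign_e}.

\smallskip
\emph{Summation.}
The sum of~\eqref{sign_e} over the sets~$Z$ satisfying~\eqref{type_e}
is the coefficient of~$t^\ga$ in
$$w_u\prod_{\text{crossings }z\text{ of }u}\big(1+\ep(z)\,t^{\de(z)}\big).$$
By~\eqref{E_e}, this product equals $w_uE(\fb\cdot\prt u)=h_u$.
\end{proof}

\end{document}
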